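# Adjoints of monomial ideals by two determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hübl and Swanson proved that, in any regular domain, the adjoints of the powers of a generalized monomial ideal are given by Howald's formula and are determined by the Rees valuations of the ideal. We give a short proof, valid in all characteristics, based on two Jacobian determinants. We also give a direct proof of their criterion for the Rees valuations of an arbitrary ideal to determine the adjoints of its powers.

&nbsp;

Lipman's adjoints [7] are a version of multiplier ideals that needs neither a ground field nor a resolution of singularities. Throughout, $R$ is a regular Noetherian domain with field of fractions $K$.

**Definition 0.1.** Let $\mathcal D$ be the set of valuations $v$ of $K$ with value group $\mathbb Z$ whose valuation ring $R_v$ contains $R$ and is a localization of a finitely generated $R$-algebra. For $v\in\mathcal D$ put $k(v)=v(J_{R_v/R})$, where the Jacobian ideal $J_{R_v/R}$ is the zeroth Fitting ideal of $\Omega_{R_v/R}$. The **adjoint** of an ideal $I\subseteq R$ is
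$$\operatorname{adj}(I)=\{r\in R \mid v(r)\ge v(I)-k(v)\text{ for all }v\in\mathcal D\}.$$

Howald [3] computed the multiplier ideals of monomial ideals in $\mathbb C[x_1,\dots,x_d]$ from the Newton polyhedron, using a toric log resolution and the torus action; see also [1, Section 3]. McNeal and Zeytuncu [9] gave an analytic proof. These arguments do not apply to a general regular domain.

The general case is due to Hübl and Swanson [4, Theorem 4.1], whose proof is the only one we know in that generality. It computes Jacobian ideals by two inductions along sequences of blow-ups, using the product formula of Lipman and Sathaye. It also expands elements into monomials by passing to a completion, constructs valuations by adjoining roots, and finds integral closures by means of a theorem of Ratliff.

None of these steps is needed here. We work with the equations
$$x_i=U_iT^{a_i}.$$
In Section 1 we show that they can be included among the defining equations of any $R_v$, and a determinant then bounds $k(v)$ from below. In Section 2 we add one equation and obtain a complete presentation of the monomial valuation ring with weights $a_i$. Its valuation ideals can be read off, and a second determinant shows that the bound is attained. Section 3 identifies the Rees valuations, and the theorem follows in Section 4. Section 5 is independent of the others and treats the criterion [4, Theorem 5.2].

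The theorems are those of [4], and the ingredients have precedents. Substituting $x_i=u_it^{a_i}$ in a volume form is the classical way to bound discrepancies over a normal crossing divisor; see Kollár [6, Section 2.1]. Lemma 1.2 is that computation, performed on the relations of $R_v$ over $R$. The displayed equations define the extended Rees algebra of a weighted blow-up, as in Włodarczyk [12] and Quek and Rydh [10], and the extra equation cuts out the usual toric chart of a ray. Intersections and integral closures of ideals generated by monomials in a regular sequence were studied by Kiyek and Stückrad [5]. We use no results from these four works.

## 1. A lower bound for Jacobian ideals

**Definition 1.1** ([4]). A permutable regular sequence $x_1,\dots,x_d$ in $R$ is a **generalized regular system of parameters** if the quotient of $R$ by any subset of the $x_i$ is a regular domain.

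We fix such a system in Sections 1–4. Every subset of it is again such a system, and so are the images of the other elements in $R/(x_i)$. We write $x^e=x_1^{e_1}\cdots x_d^{e_d}$, $\mathbf 1=(1,\dots,1)$ and $|a|=a\cdot\mathbf 1$.

Recall that a quotient $P/\mathfrak a$ of a regular local ring $(P,\mathfrak M)$ is regular if and only if $\mathfrak a$ is generated by part of a regular system of parameters [2, Proposition 2.2.4]. If this holds and $\mathfrak a$ has height $h$, then $\mathfrak a$ has $h$ generators, and any $h$ generators are linearly independent in $\mathfrak M/\mathfrak M^2$.

**Lemma 1.2.** *For every $v\in\mathcal D$ we have $k(v)\ge v(x_1\cdots x_d)-1$.*

*Proof.* Put $a_i=v(x_i)$. After discarding some of the $x_i$, we may assume that all $a_i>0$. Write $x_i=u_it^{a_i}$, where $t$ is a uniformizer of $R_v$. Choose a presentation $R_v=P/\mathfrak a$, where $(P,\mathfrak M)$ is a localization of a polynomial ring over $R$ in $N$ variables, among them $T,U_1,\dots,U_d$ mapping to $t,u_1,\dots,u_d$.

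Since $R\subseteq R_v\subseteq K$, the ring $P_{\mathfrak a}$ is the local ring of a $K$-rational point of affine $N$-space over $K$. Thus $\mathfrak a$ has height $N$. As $P$ and $R_v$ are regular, $\mathfrak a$ is minimally generated by $N$ elements.

The elements $g_i=U_iT^{a_i}-x_i$ lie in $\mathfrak a$. The ideal
$$(T,g_1,\dots,g_d)=(T,x_1,\dots,x_d)$$
of $P$ has height $d+1$ and a regular quotient. So $g_1,\dots,g_d$ are linearly independent in $\mathfrak M/\mathfrak M^2$, and hence in $\mathfrak a/\mathfrak M\mathfrak a$. Extend them to generators $g_1,\dots,g_N$ of $\mathfrak a$. Then $J_{R_v/R}$ is generated by the determinant of their Jacobian matrix, evaluated in $R_v$.

Multiply the column belonging to $T$ by $t$. For $i\le d$, the entries of row $i$ are now $a_iu_it^{a_i}$, $t^{a_i}$ and zeros. This row is divisible by $t^{a_i}$, so $1+k(v)\ge a_1+\dots+a_d$. ∎

## 2. Monomial valuations

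For $a\in\mathbb N^d$ and $m\in\mathbb Z$, define the ideal
$$F(a,m)=(x^e\mid e\in\mathbb N^d,\ a\cdot e\ge m)\subseteq R.$$
We call $a$ **primitive** if its entries have greatest common divisor $1$.

**Proposition 2.1.** *For every primitive $a\in\mathbb N^d$ there is a valuation $v_a\in\mathcal D$ with $v_a(x_i)=a_i$ for all $i$, such that*

1. *$\{r\in R\mid v_a(r)\ge m\}=F(a,m)$ for all $m\in\mathbb Z$;*
2. *$k(v_a)=|a|-1$.*

*Proof.* Discarding the $x_i$ with $a_i=0$ does not change the ideals $F(a,m)$. These $x_i$ lie outside $F(a,1)$, so (1) will give them value $0$. We may therefore assume that all $a_i>0$.

Put $\mathfrak p=(x_1,\dots,x_d)$ and choose $b\in\mathbb Z^d$ with $a\cdot b=1$. In $B=R[T,U_1^{\pm1},\dots,U_d^{\pm1}]$ set
$$g_0=U^b-1,\qquad g_i=U_iT^{a_i}-x_i\quad(1\le i\le d),$$
$$\mathfrak q=(T,g_0,g_1,\dots,g_d)=(T,x_1,\dots,x_d,g_0).$$
The quotient $B/\mathfrak q$ is the group ring of the free abelian group $\mathbb Z^d/\mathbb Zb$ over the domain $R/\mathfrak p$, so $\mathfrak q$ is prime. Its second list of generators is a regular sequence, so it has height $d+2$. The first list is therefore a regular system of parameters of $B_{\mathfrak q}$, and
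$$V=B_{\mathfrak q}/(g_0,\dots,g_d)$$
is a discrete valuation ring. The image $t$ of $T$ is a uniformizer, the images $u_i$ of the $U_i$ are units, and the residue field is the field of fractions of $B/\mathfrak q$.

Let $0\ne r\in R$. Every power of $\mathfrak p$ contains $F(a,m)$ for large $m$. By Krull's intersection theorem there is thus a largest $m$ with $r\in F(a,m)$. Write
$$r\equiv\sum_{a\cdot e=m}c_ex^e \pmod{F(a,m+1)},\qquad c_e\in R.$$
Some $c_e$ is not in $\mathfrak p$, because $\mathfrak pF(a,m)\subseteq F(a,m+1)$. The image of $r$ in $V$ is congruent to $t^m\sum c_eu^e$ modulo $t^{m+1}$. As $a\cdot b=1$, the exponents in this sum are distinct modulo $\mathbb Zb$, so $\sum c_eU^e$ is non-zero in $B/\mathfrak q$. Hence the image of $r$ has order exactly $m$.

In particular $R$ embeds in $V$. Since $t=x^b$ and $u_i=x_it^{-a_i}$, the field of fractions of $V$ is $K$. The valuation $v_a$ of $V$ thus lies in $\mathcal D$, has $v_a(x_i)=a_i$, and satisfies (1).

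For (2), take the Jacobian matrix of $g_0,\dots,g_d$ with respect to $T,U_1,\dots,U_d$, and multiply its columns by $t,u_1,\dots,u_d$ respectively. Its determinant in $V$ becomes
$$\det\begin{pmatrix}0&b_1&\cdots&b_d\\ a_1x_1&x_1&&0\\ \vdots&&\ddots&\\ a_dx_d&0&&x_d\end{pmatrix}=-(a\cdot b)\,x_1\cdots x_d=-x_1\cdots x_d .$$
Therefore $1+k(v_a)=|a|$. ∎

**Remark.** For every $a\in\mathbb N^d$, primitive or not, and every $r\in R$,
$$x_ir\in F(a,m)\quad\Longrightarrow\quad r\in F(a,m-a_i).\tag{$*$}$$
Indeed, if $a=ca'$ with $c>0$ and $a'$ primitive, then (1) shows that $F(a,m)$ is defined by the inequality $c\,v_{a'}\ge m$. If $a=0$, then $F(a,m)$ is $0$ or $R$.

## 3. Newton polyhedra and Rees valuations

**Lemma 3.1.** *Let $a^{(1)},\dots,a^{(l)}\in\mathbb N^d$ and $m_1,\dots,m_l\in\mathbb Z$. Then*
$$\bigcap_jF(a^{(j)},m_j)=(x^e\mid e\in\mathbb N^d,\ a^{(j)}\cdot e\ge m_j\text{ for all }j).$$

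*Proof.* The ideal $M$ on the right is contained in the intersection. We prove the converse, for all $R$ at once, by induction on $d+\sum_j\max(m_j,0)$. If all $m_j\le0$, then $M=R$, so suppose that $m_1>0$. If $a^{(1)}=0$, as happens when $d=0$, the intersection is zero. Otherwise renumber the $x_i$ so that $a^{(1)}_d>0$.

Let $r$ lie in the intersection. The image of $F(a^{(j)},m_j)$ in $R/(x_d)$ is the ideal of the same form in $x_1,\dots,x_{d-1}$, with the last weight omitted. By induction, $r=s+x_dr'$ with $s\in M$ and $r'\in R$. Then $x_dr'$ lies in the intersection, so $(*)$ gives $r'\in\bigcap_jF(a^{(j)},m_j-a^{(j)}_d)$. By induction again, $r'$ is an $R$-linear combination of monomials $x^e$ with $x_dx^e\in M$. Thus $r\in M$. ∎

Let $I=(x^{\alpha_1},\dots,x^{\alpha_s})$ be a non-zero ideal generated by monomials. Its **Newton polyhedron** is
$$\operatorname{NP}(I)=\operatorname{conv}(\alpha_1,\dots,\alpha_s)+\mathbb Q_{\ge0}^d,$$
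and $\operatorname{NP}^\circ(I)$ denotes the interior. We have $\operatorname{NP}(I^n)=n\operatorname{NP}(I)$.

Let $A\subseteq\mathbb N^d$ be the finite set of primitive inner normals of those facets of $\operatorname{NP}(I)$ that lie in no coordinate hyperplane. The minimum of $a\cdot p$ for $p\in\operatorname{NP}(I)$ is $\min_j a\cdot\alpha_j=v_a(I)$. Hence
$$\operatorname{NP}(I^n)=\{p\in\mathbb Q^d_{\ge0}\mid a\cdot p\ge n\,v_a(I)\text{ for all }a\in A\}.$$
No $a\in A$ can be omitted here. A point with positive coordinates is interior exactly when all these inequalities are strict.

By Rees's theorem [11, Sections 10.1 and 10.2], a non-zero ideal $I$ in a Noetherian domain $R$ has exactly one finite set $\mathcal{RV}(I)$ of normalized discrete valuations, non-negative on $R$, that is minimal with the property
$$\overline{I^n}=\{r\in R\mid v(r)\ge n\,v(I)\text{ for all }v\in\mathcal{RV}(I)\}\quad\text{for all }n\ge1.$$
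Its members are the **Rees valuations** of $I$.

**Corollary 3.2.** *For $I$ generated by monomials as above, $\mathcal{RV}(I)=\{v_a\mid a\in A\}$, and $\overline{I^n}$ is generated by the $x^e$ with $e\in\operatorname{NP}(I^n)\cap\mathbb N^d$.*

*Proof.* If $e\in\operatorname{NP}(I^n)\cap\mathbb N^d$, clearing denominators in a convex combination gives $(x^e)^q\in I^{nq}$ for some $q\ge1$. So $x^e\in\overline{I^n}$. With Proposition 2.1(1) and Lemma 3.1 we get
$$\overline{I^n}\subseteq\bigcap_{a\in A}\{r\in R\mid v_a(r)\ge n\,v_a(I)\}=(x^e\mid e\in\operatorname{NP}(I^n)\cap\mathbb N^d)\subseteq\overline{I^n}.$$
It remains to check minimality. Given $a\in A$, choose $p\in\mathbb Q^d_{\ge0}$ that violates the inequality of $\operatorname{NP}(I)$ indexed by $a$ and no other. Choose $n\ge1$ with $np\in\mathbb N^d$. Then $x^{np}$ is excluded from $\overline{I^n}$ by $v_a$ alone. ∎

## 4. Adjoints of monomial ideals

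**Theorem 4.1** (Hübl and Swanson [4, Theorem 4.1]). *Suppose that a non-zero ideal $I$ of a regular domain $R$ is generated by monomials in a generalized regular system of parameters $x_1,\dots,x_d$. For every $n\ge1$, with $e$ ranging over $\mathbb N^d$,*
$$\begin{aligned}
\operatorname{adj}(I^n)&=\bigcap_{v\in\mathcal{RV}(I)}\{r\in R\mid v(r)\ge v(I^n)-v(J_{R_v/R})\}\\
&=\bigcap_{v\in\mathcal{RV}(I)}\big(x^e\mid v(x^e)\ge v(I^n)-v(J_{R_v/R})\big)\\
&=\bigcap_{v\in\mathcal{RV}(I)}\big(x^e\mid v(x^e)\ge v(I^n)-v(x_1\cdots x_d)+1\big)\\
&=\big(x^e\mid e+\mathbf 1\in\operatorname{NP}^\circ(I^n)\big).
\end{aligned}$$
*Thus $\operatorname{adj}(I^n)$ is a monomial ideal.*

*Proof.* The Rees valuations are the $v_a$ with $a\in A$. By Proposition 2.1, each of the three intersections equals
$$\bigcap_{a\in A}F\big(a,\ n\,v_a(I)-|a|+1\big).$$
By Lemma 3.1, this ideal is generated by the $x^e$ with $a\cdot(e+\mathbf 1)>n\,v_a(I)$ for all $a\in A$, that is, with $e+\mathbf 1\in\operatorname{NP}^\circ(I^n)$. So the four ideals on the right agree. The first contains $\operatorname{adj}(I^n)$ by definition.

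Conversely, let $e+\mathbf 1\in\operatorname{NP}^\circ(I^n)$ and $v\in\mathcal D$. We must show that $v(x^e)\ge v(I^n)-k(v)$. Put $c=(v(x_1),\dots,v(x_d))$. If $c=0$, then $v(I^n)=0$ and the inequality is clear. Otherwise the linear form $p\mapsto c\cdot p$ is non-zero, so its minimum $v(I^n)$ on $\operatorname{NP}(I^n)$ is not attained at an interior point. The integer $c\cdot(e+\mathbf 1)$ is therefore at least $v(I^n)+1$, and Lemma 1.2 gives
$$v(x^e)\ge v(I^n)-(|c|-1)\ge v(I^n)-k(v).\qquad∎$$

**Example.** Let $p$ be a prime number, $R=\mathbb Z[y]$ and $I=(p^2,y^3)$. Then $A$ consists of $a=(3,2)$. With $b=(1,-1)$, the construction in Proposition 2.1 gives $t=p/y$, $u_1=u_2=y^3/p^2$ and $k(v_a)=4$. Hence
$$\operatorname{adj}(I^n)=(p^iy^j\mid 3i+2j\ge6n-4).$$
The primes $2$ and $3$ need no separate treatment, since the integer factor in the determinant is $a\cdot b=1$.

## 5. Adjoints of arbitrary ideals

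Let now $I$ be any non-zero ideal of $R$, let $Y=\operatorname{Spec}R$, and let $X\to Y$ be the normalized blow-up of $I$. We use two standard facts.

- The normalized blow-up of a non-zero ideal in a regular domain is finite over the blow-up, and hence proper over $Y$ [8, p. 200].
- The Rees valuations of $I$ are the valuations $v$ of the codimension one points of $X$ with $v(I)>0$ [11, Chapter 10].

For a normal integral scheme $Z$, birational and of finite type over $Y$, let $\mathcal D(Z)\subseteq\mathcal D$ be the set of valuations of its codimension one points. As in [4], put $\omega_{Z/Y}=\mathcal O_Z:\mathcal J_{Z/Y}$, where $\mathcal J_{Z/Y}$ is the Jacobian ideal sheaf and the colon is taken in $K$. By normality, for every non-empty open $W\subseteq Z$,
$$\Gamma(W,\omega_{Z/Y})=\{f\in K\mid v(f)+k(v)\ge0\text{ for all }v\in\mathcal D(W)\}.\tag{$**$}$$

The following proof rests on the same idea as the one in [4], the ampleness of $I\mathcal O_X$. Here that idea reduces to clearing one denominator, and Lipman's description of adjoints by global sections is not needed.

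**Theorem 5.1** (Hübl and Swanson [4, Theorem 5.2]). *These two conditions are equivalent:*

1. *For all $n\ge1$, $\operatorname{adj}(I^n)=\{r\in R\mid v(r)\ge n\,v(I)-k(v)\text{ for all }v\in\mathcal{RV}(I)\}$.*
2. *For every proper birational $\pi:Z\to X$ with $Z$ normal, $\pi_*\omega_{Z/Y}=\omega_{X/Y}$.*

*Proof.* For $0\ne g\in I$, let $X_g$ be the spectrum of the integral closure of $R[I/g]$. These affine open sets cover $X$. For $\pi$ as in (2), including the identity of $X$,
$$\mathcal D(\pi^{-1}X_g)=\{v\in\mathcal D(Z)\mid v(g)=v(I)\}.$$
The valuative criterion of properness gives $\mathcal D(Y)\subseteq\mathcal D(X)\subseteq\mathcal D(Z)$. By $(**)$ it follows that $\pi_*\omega_{Z/Y}\subseteq\omega_{X/Y}$. Both sheaves are quasi-coherent, so equality can be tested on the $X_g$.

The right side of (1) equals
$$C_n=\{f\in K\mid v(f)+k(v)\ge n\,v(I)\text{ for all }v\in\mathcal D(X)\}.$$
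Indeed, $k$ vanishes on $\mathcal D(Y)$, so $C_n\subseteq R$. For elements of $R$, the conditions with $v(I)=0$ hold automatically. Clearly $\operatorname{adj}(I^n)\subseteq C_n$.

Assume (1), and let $0\ne f\in\Gamma(X_g,\omega_{X/Y})$. Only finitely many $v\in\mathcal D(X)$ have $v(f)+k(v)<0$, and each of them has $v(g)>v(I)$. So $g^nf\in C_n=\operatorname{adj}(I^n)$ for large $n$. Therefore $v(f)+k(v)\ge0$ for every $v\in\mathcal D$ with $v(g)=v(I)$. By $(**)$, $f\in\Gamma(\pi^{-1}X_g,\omega_{Z/Y})$, which proves (2).

Assume (2), and let $r\in C_n$ and $v\in\mathcal D$. Choose $g\in I$ with $v(g)=v(I)$. By $(**)$, $r/g^n\in\Gamma(X_g,\omega_{X/Y})$. Write $R_v$ as a localization of $R[L/y]$, where $L\subseteq R$ is an ideal and $0\ne y\in L$. The normalized blow-up $Z$ of $IL$ has a proper birational morphism $\pi$ to $X$. One of its affine coordinate rings is the integral closure of $R[IL/gy]$, which lies between $R[L/y]$ and $R_v$. So $R_v$ is a local ring of $Z$, and $v\in\mathcal D(\pi^{-1}X_g)$. Now (2) and $(**)$ give $v(r/g^n)+k(v)\ge0$. As $v$ was arbitrary, $r\in\operatorname{adj}(I^n)$. ∎
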